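\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Global existence and loss of rank for MCTDHF]{Generic global existence and finite-time loss of rank for the multi-configuration time-dependent Hartree--Fock equations}
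\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multi-configuration time-dependent Hartree--Fock (MCTDHF) equations with $K$ orbitals and Coulomb interaction are known to be well-posed while the density matrix has full rank. They are known to be globally well-posed below the ground state energy $\cI(K-1)$ of the model with one orbital less. We remove the restriction on the energy for generic data. The rank can drop in finite time only if a non-trivial combination of the initial orbitals belongs to $\dot H^{-1}$, is H\"older continuous and, for $H^2$ data, satisfies Kato's cusp condition at every point. Hence global solutions arise from a dense $G_\delta$ subset of the energy space, and from explicit data such as Slater-type orbitals with distinct off-nuclear centres. At a loss of rank the wave-function has a strong $H^1$ limit, so that every finite-energy datum has a global energy-conserving continuation. Finally we prove that the rank does drop for some data, for every admissible $K\geq N+2$, and that the infimum of the energies of these data is exactly $\cI(K-1)$.
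\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the lifespan of solutions to the \emph{multi-configuration time-dependent Hartree--Fock} (MCTDHF) equations. We consider $N\geq2$ spinless electrons in $\R^3$ and $M$ nuclei of charges $z_j>0$, fixed at distinct points $R_j$. The Hamiltonian is
\[
\cH=\cH_0+V,\qquad \cH_0=\sum_{i=1}^N\Hb_{x_i},\qquad V=\sum_{1\leq i<j\leq N}v(x_i-x_j),
\]
where
\[
\Hb=-\frac12\Delta+U,\qquad U(x)=-\sum_{j=1}^M\frac{z_j}{|x-R_j|},\qquad v(x)=\frac1{|x|}.
\]
The MCTDHF method replaces the solution of $i\partial_t\Psi=\cH\Psi$ by a linear combination of the Slater determinants built on $K$ moving orthonormal orbitals. The equations for the orbitals contain the inverse of a $K\times K$ density matrix, and they cease to make sense when this matrix loses rank.

For $K=N$ the matrix is the identity, and global existence is due to Chadam and Glassey \cite{CG}. For $K>N$, Koch and Lubich \cite{KL} treated smooth bounded potentials up to the first loss of rank. The Coulomb case was analysed by Bardos, Catto, Mauser and Trabelsi \cite{BCMT}; see also \cite{AML}. They constructed a unique maximal solution in the energy space, on an interval $[0,T^\star)$, and proved that $T^\star=+\infty$ if the energy is smaller than $\cI(K-1)$, the least energy attainable with $K-1$ orbitals. Mauser and Trabelsi \cite{MT} extended the local theory to $L^2$ and recorded global existence without such an assumption as an open problem. To our knowledge the energy condition has remained the only general criterion, and no solution with $T^\star<+\infty$ has been exhibited. The condition confines the energy to the window $[\cI(K),\cI(K-1))$, whose length tends to zero as $K$ grows.

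We prove here that solutions are global for generic data of arbitrary energy, and that the word ``generic'' cannot be removed. More precisely, $T^\star=+\infty$ as soon as the span of the initial orbitals meets an explicit vector space of infinite codimension only at $0$ (Theorem~\ref{main}). This condition does not involve the expansion coefficients. It holds on a dense set in every $H^s$, $s\geq1$, and also among orbitals supported in a given ball if $s<5/2$. In the other direction, a dense set of states of lower rank is reached in finite time by full-rank solutions (Theorem~\ref{loss}). In particular the threshold $\cI(K-1)$ of \cite{BCMT} is optimal among conditions on the energy alone.

The starting point is to orthonormalize the single-hole functions instead of the orbitals. This device is not new. It underlies the projector-splitting integrators of Lubich and Oseledets \cite{LO,Lub} (see also \cite{BB}) and the existence theory of Kazashi and Nobile \cite{KN} for random parabolic equations. Our observation is that, in a suitable gauge, the resulting orbitals solve a linear Schr\"odinger system whose potential is the Coulomb potential of a matrix-valued charge of \emph{universally bounded mass}. Such a potential cannot erase a slowly decaying tail or a local singularity. The comparison between the Duhamel term and the free evolution that we use for singularities is borrowed from the theory of dispersive blow-up \cite{BPSS,HT}.

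This paper is organized as follows. Section~\ref{sec:ansatz} describes the ansatz and its tangent spaces near a state of lower rank. Section~\ref{sec:flow} recalls the local theory and derives the linear system. Global existence is proved in Section~\ref{sec:global}, and solutions that lose rank are constructed in Section~\ref{sec:loss}. Section~\ref{sec:open} lists what is left open. A non-degeneracy lemma is proved in the Appendix.

\medskip
\noindent\textbf{Notation.} Scalar products are antilinear in the first argument, and $\|\cdot\|$ is the $L^2$ norm. The norms of $L^p$ and of the Lorentz space $L^{p,q}$ are written $\|\cdot\|_p$ and $\|\cdot\|_{p,q}$. We set $\|g\|_{\dot H^{-1}}=\||p|^{-1}\hat g\|$, with the unitary Fourier transform, and $S(t)=e^{it\Delta/2}$. The space of antisymmetric $n$-particle functions is $\bigwedge^nL^2$. For $\xi\in\C^K$ and $u=(u_1,\dots,u_K)$ we write $\xi\cdot u=\sum_k\xi_ku_k$. Finally $Z=\sum_jz_j$, and $z(x_0)$ equals $z_j$ if $x_0=R_j$ and $0$ if $x_0$ is not a nucleus.

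\section{Geometry of the multi-configuration ansatz}\label{sec:ansatz}

\subsection{Density matrix and single-hole functions}
For $\Psi\in\bigwedge^NL^2$, $g\in L^2(\R^3)$ and $e\in\bigwedge^{N-1}L^2$, put
\[
(a(g)\Psi)(X)=\sqrt N\int\overline{g(x)}\,\Psi(x,X)\,dx,\qquad
(L_\Psi e)(x)=\sqrt N\int\overline{e(X)}\,\Psi(x,X)\,dX .
\]
The annihilation operator $a(g)$ has norm $\|g\|$, and its adjoint $a^*(g)$ satisfies
\begin{equation}\label{dual}
\langle g,L_\Psi e\rangle=\langle a^*(g)e,\Psi\rangle .
\end{equation}
The one-body density matrix $\gamma_\Psi$ is defined by $\langle g,\gamma_\Psi g\rangle=\|a(g)\Psi\|^2$. Its eigenvalues are $\gamma_1(\Psi)\geq\gamma_2(\Psi)\geq\dots$, its range is $\cR_\Psi$, and its rank is called the \emph{rank of $\Psi$}. If the rank is finite, then $\Psi\in\bigwedge^N\cR_\Psi$. The possible non-zero ranks, called \emph{admissible}, are the even integers if $N=2$, and the integers $K\geq N$, $K\neq N+1$, if $N\geq3$ \cite{Fri,Lew}.

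As in \cite{BCMT}, $\cB_{N,K}$ is the set of normalized functions of rank at most $K$, and $\partial\cB_{N,K}$ is the subset of those of rank $K$. The elements of $\cB_{N,K}$ are the functions
\[
\Psi=\pi(C,\Phi)=\sum_{\sigma}c_\sigma\Phi_\sigma,\qquad \Phi_\sigma=\phi_{\sigma(1)}\wedge\dots\wedge\phi_{\sigma(N)},
\]
where $\sigma$ runs over the $N$-element subsets of $\{1,\dots,K\}$, $C=(c_\sigma)$ is a unit vector and $\Phi=(\phi_1,\dots,\phi_K)$ is orthonormal. The matrix $\Gamma_{kl}=\langle a(\phi_k)\Psi,a(\phi_l)\Psi\rangle$ depends only on $C$, and its eigenvalues are $\gamma_1,\dots,\gamma_K$. We denote by $\partial\cF_{N,K}$ the set of pairs $(C,\Phi)$ for which $\Gamma$ is invertible. From now on $K$ is admissible.

Let $\Psi$ have rank $K$. The \emph{single-hole functions} $a(g)\Psi$ form a space $E_\Psi$ of dimension $K$, and $L_\Psi$ vanishes on $E_\Psi^\perp$. Given an orthonormal basis $(e_k)$ of $E_\Psi$, we call $u_k=L_\Psi e_k$ the \emph{weighted orbitals}. They form a basis of $\cR_\Psi$, and
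\begin{equation}\label{schmidt}
\sqrt N\,\Psi=\sum_{k=1}^Ku_k\otimes e_k,\qquad \gamma_\Psi=\sum_{k=1}^K|u_k\rangle\langle u_k| .
\end{equation}
Thus, for normalized $\Psi$,
\begin{equation}\label{norms}
\|u\|^2=N,\qquad\|\nabla u\|=\|\nabla\Psi\|,\qquad \sqrt{\gamma_K(\Psi)}=\min_{|\xi|=1}\|\xi\cdot u\| .
\end{equation}
Write $V=V'(X)+\sum_{j\geq2}v(x-x_j)$, where $x=x_1$ and $X=(x_2,\dots,x_N)$. For $\Psi$ and $e$ in $H^1$, \eqref{schmidt} gives
\begin{equation}\label{LV}
L_{V\Psi}e=\sum_{l=1}^K\big(\langle e,V'e_l\rangle+v*\rho_{e,e_l}\big)u_l ,
\end{equation}
where $\rho_{e,e'}(y)=(N-1)\int\overline{e(y,X')}\,e'(y,X')\,dX'$.

\subsection{Tangent spaces}
Let $\Pi$ be the orthogonal projector onto $\cR_\Psi$. The tangent space at $\Psi$ to the set of functions of rank $K$ is
\[
T_\Psi=\textstyle\bigwedge^N\cR_\Psi\oplus\Big\{\sum_ka^*(\zeta_k)e_k\;:\;\zeta_k\perp\cR_\Psi\Big\},
\]
and the orthogonal projector onto it is
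\begin{equation}\label{proj}
\cP_\Psi\Xi=\Pi^{\otimes N}\Xi+\sum_{k=1}^Ka^*\big((1-\Pi)L_\Xi e_k\big)e_k .
\end{equation}
The space $T_\Psi$ contains $a^*(g)e$ for all $g\in L^2$ and $e\in E_\Psi$. This has two consequences. First, by \eqref{dual},
\begin{equation}\label{noproj}
L_{\cP_\Psi\Xi}\,e=L_\Xi e\qquad\text{for all }e\in E_\Psi .
\end{equation}
Second, if $A=\sum_i|\zeta_i\rangle\langle g_i|$ has finite rank and $A^{(N)}=\sum_jA_{x_j}$, then $A^{(N)}\Psi=\sum_ia^*(\zeta_i)a(g_i)\Psi$ belongs to $T_\Psi$.

The next lemma is an analogue of a known estimate for low-rank matrices \cite{WCCL}. Its constant does not depend on the small eigenvalues at the point where the tangent space is taken.

\begin{lem}\label{chord}
Let $\Xi,\Theta$ be non-zero functions of finite rank. Assume that $\|\Xi\|\leq1$ and that the positive eigenvalues of $\gamma_\Xi$ are at least $\beta>0$. Then
\[
\dist(\Xi-\Theta,T_\Theta)\lesssim\|\Xi-\Theta\|^2,
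\]
with a constant depending only on $N$ and $\beta$.
\end{lem}

\begin{proof}
Let $\Pi$ and $\Pi_0$ project onto $\cR_\Theta$ and $\cR_\Xi$. Put $A=(1-\Pi)\Pi_0$ and $r=\|\Xi-\Theta\|$. Then $\|A\|\leq1$ and
\[
\beta\|A\|^2\leq\Tr\big((1-\Pi)\gamma_\Xi\big)=N\|(1-\Pi)_{x_1}(\Xi-\Theta)\|^2\leq Nr^2 .
\]
Since $\Pi\Pi_0=(1-A)\Pi_0$, we have
\[
\Pi^{\otimes N}\Xi=(1-A)^{\otimes N}\Xi=\Xi-A^{(N)}\Xi+O(r^2)=\Xi-A^{(N)}\Theta+O(r^2).
\]
The three vectors $\Pi^{\otimes N}\Xi$, $A^{(N)}\Theta$ and $\Theta$ belong to $T_\Theta$.
\end{proof}

For $K\geq N+2$ we denote by $K'$ the largest admissible integer smaller than $K$, so that $\cB_{N,K-1}=\cB_{N,K'}$.

\begin{lem}\label{detect}
Fix $\Psi_0\in\partial\cB_{N,K'}$. For $\Psi\in\cB_{N,K}$ and $r=\|\Psi-\Psi_0\|$,
\[
\gamma_K(\Psi)\leq r^2,\qquad \dist(\Psi-\Psi_0,T_{\Psi_0})\lesssim r^2+\sqrt{\gamma_K(\Psi)} .
\]
\end{lem}

\begin{proof}
The span of the first $K$ eigenfunctions of $\gamma_\Psi$ contains a unit vector $g\perp\cR_{\Psi_0}$. Hence $\gamma_K\leq\|a(g)\Psi\|^2=\|a(g)(\Psi-\Psi_0)\|^2\leq r^2$.

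For the second bound we may assume that $r$ is small. Let $\Pi'$ project onto the first $K-1$ eigenfunctions, and put $\Xi=\Pi'^{\otimes N}\Psi$. Then $\|\Psi-\Xi\|^2\leq\Tr((1-\Pi')\gamma_\Psi)=\gamma_K$, so $\|\Xi-\Psi_0\|\leq2r$. The rank of $\Xi$ is at most $K-1$, hence at most $K'$, and $\gamma_{K'}(\Xi)\geq\gamma_{K'}(\Psi_0)/2$ by continuity. Apply Lemma~\ref{chord} with $\Theta=\Psi_0$.
\end{proof}

\section{The flow in the single-hole gauge}\label{sec:flow}

\subsection{The working equations}
In the above notation, the working equations of \cite{BCMT} read
\begin{equation}\label{work}
\left\{\begin{aligned}
i\,\frac{dc_\sigma}{dt}&=\langle\Phi_\sigma,V\Psi\rangle,\\
i\,\frac{\partial\phi_k}{\partial t}&=\Hb\phi_k+\sum_{l=1}^K(\Gamma^{-1})_{kl}\,(1-\Pi)\,L_{V\Psi}\big(a(\phi_l)\Psi\big),
\end{aligned}\right.
\end{equation}
with $\Psi=\pi(C,\Phi)$. They are invariant under time reversal combined with complex conjugation. We write $\cE(\Psi)=\langle\Psi,\cH\Psi\rangle$, $\cI(K)=\inf\{\cE(\Psi):\Psi\in\cB_{N,K}\cap H^1\}$ and $\gamma_K(t)=\gamma_K(\Psi(t))$. The following result is our only input from the existing Cauchy theory.

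\begin{thm}[{\cite[Theorem 4.1]{BCMT}}]\label{local}
Let $m\in\{1,2\}$, and let $(C^0,\Phi^0)\in\partial\cF_{N,K}$ with $\Phi^0\in(H^m)^K$. System \eqref{work} has a unique maximal solution in $\partial\cF_{N,K}$, on an interval $[0,T^\star)$ independent of $m$, with $C$ of class $C^1$ and $\Phi\in C^0(H^m)\cap C^1(H^{m-2})$. The energy $\cE(\Psi(t))$ is constant. The solution depends continuously on the data on compact subintervals; in particular the sets $\{T^\star>T\}$ are open. If $T^\star<+\infty$, then $\liminf_{t\to T^\star}\gamma_K(t)=0$.
\end{thm}

Hardy's inequality gives
\begin{equation}\label{coercive}
\|V\Xi\|\lesssim\|\nabla\Xi\|,\qquad \|\Xi\|_{H^1}^2\lesssim\cE(\Xi)+M_0\|\Xi\|^2
\end{equation}
for some constant $M_0$. Hence $\|\Psi(t)\|_{H^1}$ and $\|V\Psi(t)\|$ are bounded in terms of the energy. The functions $e^{it\Hb}\phi_k$ are $C^1$ with values in $L^2$, and so is $\widetilde\Psi=e^{it\cH_0}\Psi=\pi(C,e^{it\Hb}\Phi)$. By \eqref{work} and \eqref{proj},
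\begin{equation}\label{DF}
i\,\frac{d\widetilde\Psi}{dt}=\cP_{\widetilde\Psi}\,e^{it\cH_0}V\Psi ,
\end{equation}
which is the Dirac--Frenkel principle in the interaction picture.

\subsection{A linear system for the weighted orbitals}

\begin{prop}\label{gauge}
For a solution as in Theorem~\ref{local}, there are orthonormal bases $(e_k(t))$ of $E_{\Psi(t)}$, continuous in $H^m$, whose weighted orbitals $u\in C^0([0,T^\star);H^m)^K$ satisfy
\begin{equation}\label{lin}
i\,\frac{\partial u}{\partial t}=-\frac12\Delta u+\V u,\qquad \V=U\,\mathbb I_K+\W,\qquad \W_{kl}=v*\rho_{e_k,e_l}.
\end{equation}
\end{prop}

\begin{proof}
The space $E_{\widetilde\Psi(t)}$ has the $C^1$ basis $a(e^{it\Hb}\phi_l)\widetilde\Psi$, so its orthogonal projector $Q(t)$ is $C^1$. Transport an orthonormal basis by the equation $\frac d{dt}\tilde e_k=[\dot Q,Q]\tilde e_k$. This gives orthonormal bases $(\tilde e_k)$ of $E_{\widetilde\Psi}$ with $\frac d{dt}\tilde e_k\perp E_{\widetilde\Psi}$. For $\tilde u_k=L_{\widetilde\Psi}\tilde e_k$, equations \eqref{DF} and \eqref{noproj} yield
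\[
i\,\frac{d\tilde u_k}{dt}=L_{e^{it\cH_0}V\Psi}\,\tilde e_k .
\]
Put $u_k=e^{-it\Hb}\tilde u_k$ and $e_k=(e^{-it\Hb})^{\otimes(N-1)}\tilde e_k$. These are combinations of the $\phi_l$, respectively of the $a(\phi_l)\Psi$, with continuous coefficients. They are therefore continuous in $H^m$. By \eqref{LV},
\[
i\,\partial_tu=(\Hb+\mathbb B+\W)u,\qquad \mathbb B_{kl}(t)=\langle e_k,V'e_l\rangle .
\]
The matrix $\mathbb B$ is Hermitian, continuous on $[0,T^\star)$ and independent of $x$. Let $\mathbb U(t)$ be the unitary solution of $i\dot{\mathbb U}=-\mathbb U\mathbb B$, $\mathbb U(0)=\mathbb I_K$. Replacing $e$ by $\overline{\mathbb U}e$ changes $u$ into $\mathbb Uu$ and $\W$ into $\mathbb U\W\mathbb U^*$, and it removes $\mathbb B$.
\end{proof}

The functions $e_k$ may behave badly as $t\to T^\star$. However, they remain normalized, so that $\|\rho_{e_k,e_l}\|_1\leq N-1$. Hence
\begin{equation}\label{measure}
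\V(t,x)=\int\frac{d\nu_t(y)}{|x-y|},
\end{equation}
where $\nu_t$ is a measure with values in Hermitian matrices, whose total variation is bounded in terms of $N$, $K$ and $Z$ only.

\subsection{Estimates on the potential}
Let $P_{\leq\lambda}$ be the Fourier multiplier $\chi(p/\lambda)$, where $\chi$ is smooth and radial, $0\leq\chi\leq1$, $\chi=1$ for $|p|\leq1$ and $\chi=0$ for $|p|\geq2$. Put $P_{>\lambda}=1-P_{\leq\lambda}$.

\begin{lem}\label{pot}
For $\C^K$-valued functions $g$, and with constants depending only on $N$, $K$, $Z$ and $q$:
\begin{itemize}
\item[(i)] $\|\V g\|\leq2(Z+N-1)\|\nabla g\|$;
\item[(ii)] $\|\V g\|_{6/5,2}\lesssim\|g\|$ and $\|\nabla(\V g)\|_{6/5,2}\lesssim\|\nabla g\|$;
\item[(iii)] $\|P_{>\lambda}\V\|_q\lesssim\lambda^{1-3/q}$ for $1\leq q<3$;
\item[(iv)] $\|\W\|_\infty\lesssim b$ and $\|\W g\|_{H^2}\lesssim b\,\|g\|_{H^2}$, where $b=1+\max_k\|\nabla e_k\|^{3/2}$.
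\end{itemize}
\end{lem}

\begin{proof}
(i) Put $G(x,X)=\sum_lg_l(x)e_l(X)$. Then $(\W g)_k(x)$ is the scalar product, in the variable $X$, of $e_k$ with $\sum_{j\geq2}v(x-x_j)G$. Bessel's and Hardy's inequalities give $\|\W g\|\leq2(N-1)\|\nabla_xG\|=2(N-1)\|\nabla g\|$. Likewise $\|Ug\|\leq2Z\|\nabla g\|$.

(ii) By \eqref{measure} it suffices to treat $v_y=|\cdot-y|^{-1}$, uniformly in $y$. Since $v_y\in L^{3,\infty}$, H\"older's inequality in Lorentz spaces \cite{ON} gives $\|v_yg\|_{6/5,2}\lesssim\|g\|$. Moreover $|\nabla(v_yg)|\leq v_y(|\nabla g|+v_y|g|)$ and $\|v_yg\|\leq2\|\nabla g\|$.

(iii) By Newton's theorem $P_{>1}v$ decays rapidly, and it is $O(|x|^{-1})$ at the origin. Thus it lies in $L^q$. Conclude by scaling and \eqref{measure}.

(iv) Write $\rho_{kl}=\rho_{e_k,e_l}$. We have $|\rho_{kl}|^2\leq\rho_{kk}\rho_{ll}$ and $\|\nabla\sqrt{\rho_{kk}}\|\leq\|\nabla e_k\|$. The Gagliardo--Nirenberg inequality gives $\|\rho_{kl}\|\lesssim b$. Hence $\|\W\|_\infty+\|\nabla\W\|_6+\|\nabla^2\W\|\lesssim b$, and the claim follows from the Leibniz rule.
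\end{proof}

We also use the dispersive estimates
\begin{equation}\label{disp}
\|S(t)g\|_\infty\lesssim|t|^{-3/2}\|g\|_1,\qquad\|S(t)g\|_{6,2}\lesssim|t|^{-1}\|g\|_{6/5,2}.
\end{equation}
The second one follows from the first by real interpolation. Finally we need the endpoint Strichartz estimate of Keel and Tao in its Lorentz form \cite[Theorem~10.1]{KT}. If $w(t)=S(t-t_0)w_0-i\int_{t_0}^tS(t-s)G(s)\,ds$ on an interval $I\ni t_0$, then
\begin{equation}\label{strich}
\|w\|_{L^\infty(I;L^2)}+\|w\|_{L^2(I;L^6)}\lesssim\|w_0\|+\|G\|_{L^2(I;L^{6/5,2})}.
\end{equation}
Recall that $L^{6/5}\subset L^{6/5,2}$ and $L^{6,2}\subset L^6$.

\section{Global-in-time existence at arbitrary energy}\label{sec:global}

Fix a real radial function $f$ with $\hat f\in C_c^\infty(\{1<|p|<2\})$ and $\int f(x)|x|\,dx=1$. Such a function exists because the Fourier transform of $|x|$ is a non-zero multiple of $|p|^{-4}$ away from the origin. The \emph{cusp coefficient} of a bounded continuous function $\phi$ at $x_0$ is
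\[
\mathfrak c(\phi;x_0)=\lim_{\lambda\to\infty}\lambda\int f(x)\,\phi(x_0+x/\lambda)\,dx ,
\]
when the limit exists. All moments of $f$ vanish. So, by dominated convergence, $\mathfrak c(\phi;x_0)=\alpha$ whenever $\phi-\alpha|\cdot-x_0|$ is differentiable at $x_0$. We define two vector spaces:
\begin{align*}
\cY_1&=\big\{\phi\in H^1\cap\dot H^{-1}\;:\;\phi\in C^{0,\beta}(\R^3)\text{ for all }0<\beta<1/2\big\},\\
\cY_2&=\big\{\phi\in\cY_1\cap H^2\;:\;\mathfrak c(\phi;x_0)=-z(x_0)\phi(x_0)\text{ for all }x_0\in\R^3\big\}.
\end{align*}
Here $C^{0,\beta}$ consists of bounded H\"older functions. The condition in $\cY_2$ is a form of Kato's cusp condition \cite{Kato}. Our main result is the following.

\begin{thm}[Global existence]\label{main}
Let $m\in\{1,2\}$, and let $(C^0,\Phi^0)\in\partial\cF_{N,K}$ with $\Phi^0\in(H^m)^K$.
\begin{itemize}
\item[(i)] If $\Span\{\Phi^0\}\cap\cY_m=\{0\}$, then $T^\star=+\infty$.
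\item[(ii)] If $T^\star<+\infty$, then $\Psi(t)$ converges in $H^1$, as $t\to T^\star$, to a state $\Psi^\star$ of the same energy and of rank $K^\star<K$. Moreover
\[
\dim\big(\Span\{\Phi^0\}\cap\cY_m\big)\geq K-K^\star .
\]
\item[(iii)] Put $\kappa=2\sqrt N(Z+N-1)$. For all $t<T^\star$ and $\lambda>0$,
\[
\sqrt{\gamma_K(t)}\geq\sqrt{\gamma_K(0)}\;\omega(\lambda)-\kappa\lambda t,
\]
where $\omega(\lambda)$ is the minimum of $\|\hat\phi\|_{L^2(|p|\leq\lambda)}$ over unit vectors $\phi\in\Span\{\Phi^0\}$.
\end{itemize}
\end{thm}

Part (ii) gives $\cE(\Psi(0))=\cE(\Psi^\star)\geq\cI(K-1)$, so it contains the criterion of \cite[Theorem 5.1]{BCMT}. Before the proof we draw three consequences.

\begin{cor}[Generic data]\label{generic}
Let $X$ be a Fr\'echet space continuously embedded in $H^m$. Assume that $X$ contains functions $g_1,\dots,g_K$ that are linearly independent modulo $\cY_m$.
\begin{itemize}
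\item[(i)] Let $\Phi\in X^K$. For all $\epsilon\in\C$, with at most $K$ exceptions, the functions $\phi_k+\epsilon g_k$ are independent, and every datum in $\partial\cF_{N,K}$ whose orbitals have the same span gives a global solution.
\item[(ii)] The data with $T^\star=+\infty$ form a dense $G_\delta$ subset of $\{(C,\Phi)\in\partial\cF_{N,K}:\Phi\in X^K\}$.
\end{itemize}
This applies to $X=H^s(\R^3)$ for every $s\geq1$; to the $H^s$ functions supported in a given closed ball, for $1\leq s<5/2$; and to the Schwartz class if $M\geq K$.
\end{cor}

\begin{proof}
Choose linear forms $\ell_k$, not necessarily continuous, that vanish on $\cY_m$ and satisfy $\ell_k(g_l)=\delta_{kl}$. The polynomial $\det(\ell_k(\phi_l)+\epsilon\delta_{kl})$ has at most $K$ roots. For any other $\epsilon$, the functions $\phi_k+\epsilon g_k$ are independent modulo $\cY_m$, and Theorem~\ref{main}(i) applies. Density follows by letting $\epsilon\to0$ and orthonormalizing. The set is a $G_\delta$ because each $\{T^\star>n\}$ is open.

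It remains to choose the $g_k$. Let $\Omega_1,\dots,\Omega_K$ be the intersections of the unit ball with disjoint open cones. For $H^s(\R^3)$, take $m=1$ and $\hat g_k=|p|^{-1}\mathbf 1_{\Omega_k}$. No non-trivial combination lies in $\dot H^{-1}$.

For a ball, pick distinct interior points $y_k$ that are not nuclei. Let $g_k$ be $|x-y_k|^\alpha$ times a cut-off function around $y_k$, with disjoint supports. Then $g_k\in H^s$ for $s<3/2+\alpha$. If $s<2$, take $m=1$ and $\max(0,s-3/2)<\alpha<1/2$. If $2\leq s<5/2$, take $m=2$ and $\alpha=1$.

Finally, a smooth element of $\cY_2$ vanishes at every nucleus. For the Schwartz class it is therefore enough that $g_k(R_l)=\delta_{kl}$ for $k,l\leq K$.
\end{proof}

\begin{cor}[Explicit global solutions]\label{explicit}
For any coefficients with $\Gamma$ invertible, the solution is global in each of the following cases.
\begin{itemize}
\item[(i)] The initial orbitals span the same space as the Slater-type orbitals $e^{-\zeta_k|x-y_k|}$, $1\leq k\leq K$, where $\zeta_k>0$ and the $y_k$ are distinct points that are not nuclei.
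\item[(ii)] The initial orbitals are Schwartz functions, for instance of Gaussian type, and the matrix $(\phi_k^0(R_j))_{k,j}$ has rank $K$.
\item[(iii)] $\hat\phi^0_k$ is proportional to $|p|^{\alpha-3/2}\mathbf 1_{\Omega_k}$, with $0<\alpha<1$ and $\Omega_k$ as above. In this case $\gamma_K(t)\gtrsim(1+t)^{-2\alpha/(1-\alpha)}$.
\end{itemize}
\end{cor}

\begin{proof}
In case (i) the orbitals are in $H^2$, and the cusp coefficient of the $k$-th function at $y_l$ is $-\zeta_k\delta_{kl}$. In case (ii) no non-trivial combination vanishes at all nuclei. In case (iii), $\omega(\lambda)=\lambda^\alpha$ for $\lambda\leq1$. Apply Theorem~\ref{main}(iii) with $\lambda^{1-\alpha}=\min\{1,\sqrt{\gamma_K(0)}/(2\kappa t)\}$.
\end{proof}

As in \cite{KN}, one may restart with fewer orbitals when the rank drops. The strong convergence in Theorem~\ref{main}(ii) shows that no energy is lost in doing so.

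\begin{cor}[Continuation of all solutions]\label{restart}
Every $\Psi^0\in\cB_{N,K}\cap H^1$ is the initial value of a curve $\Psi\in C^0([0,\infty);H^1)$ of constant norm and energy with the following property. Its rank is non-increasing and drops at most $K-N$ times, and on each interval of constant rank it solves the MCTDHF equations of that rank.
\end{cor}

\begin{proof}
A finite-rank state in $H^1$ has its orbitals in $H^1$. Solve \eqref{work} with as many orbitals as the rank. If $T^\star<+\infty$, start again from $\Psi^\star$. The rank decreases at each step and is at least $N$.
\end{proof}

We turn to the proof of Theorem~\ref{main}. Part (i) follows from (ii). Let $u$ be given by Proposition~\ref{gauge}, and put $F=\V u$. Then
\begin{equation}\label{duh}
S(-t)u(t)=u(0)-i\int_0^tS(-s)F(s)\,ds .
\end{equation}
By \eqref{norms}, conservation of energy and Lemma~\ref{pot},
\begin{equation}\label{Fbound}
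\sup_{t<T^\star}\big(\|u(t)\|_{H^1}+\|F(t)\|+\|\nabla F(t)\|_{6/5,2}\big)<\infty .
\end{equation}
The strategy is as follows. If the rank drops, a combination of the $u_k$ vanishes at time $T^\star$. The same combination at time $0$ is then a pure Duhamel term, and we show that such a term belongs to $\cY_m$.

\subsection{The limit at the maximal time}
Assume that $T^\star<+\infty$. By \eqref{strich} and \eqref{Fbound},
\[
\|S(-t)u(t)-S(-t')u(t')\|_{H^1}\lesssim|t-t'|^{1/2}.
\]
So $u(t)$ has a limit $u^\star$ in $H^1$. The same estimates give $\nabla u\in L^2(0,T^\star;L^6)$. Since $W^{1,6}\subset L^\infty$,
\begin{equation}\label{Linf}
u\in L^2(0,T^\star;L^\infty).
\end{equation}

By \eqref{DF}, $\widetilde\Psi$ is Lipschitz in $L^2$. Hence $\Psi(t)$ converges to some $\Psi^\star$, strongly in $L^2$ and weakly in $H^1$. Passing to the limit in \eqref{schmidt} gives $\gamma_{\Psi^\star}=\sum_k|u_k^\star\rangle\langle u_k^\star|$. Therefore
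\[
\|\nabla\Psi^\star\|^2=\Tr(-\Delta\gamma_{\Psi^\star})=\|\nabla u^\star\|^2=\lim_{t\to T^\star}\|\nabla\Psi(t)\|^2 .
\]
The convergence is thus strong in $H^1$, and the energy passes to the limit. By Theorem~\ref{local} the rank $K^\star$ of $\Psi^\star$ is less than $K$.

The vectors $\xi$ with $\xi\cdot u^\star=0$ form a space of dimension $K-K^\star$, and $\xi\mapsto\xi\cdot u(0)$ is a bijection from $\C^K$ onto $\Span\{\Phi^0\}$. For such a $\xi$, with $|\xi|=1$, \eqref{duh} reads
\begin{equation}\label{phi}
\phi:=\xi\cdot u(0)=i\int_0^{T^\star}S(-s)\,\xi\cdot F(s)\,ds .
\end{equation}
To prove (ii), it remains to show that $\phi\in\cY_m$.

\subsection{Low frequencies}
Let $\xi$ be any unit vector. Since $\V$ is Hermitian, Lemma~\ref{pot}(i) gives, for $g\in H^1$,
\[
|\langle g,\xi\cdot F\rangle|=|\langle\V(g\bar\xi),u\rangle|\leq\kappa\|\nabla g\| .
\]
In other words $\|\xi\cdot F\|_{\dot H^{-1}}\leq\kappa$. By \eqref{duh},
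\begin{equation}\label{low}
\|\xi\cdot u(t)-S(t)\,\xi\cdot u(0)\|_{\dot H^{-1}}\leq\kappa t .
\end{equation}
Restricting to $|p|\leq\lambda$ we get $\|\xi\cdot u(t)\|\geq\omega(\lambda)\|\xi\cdot u(0)\|-\kappa\lambda t$. With \eqref{norms} this proves (iii), whether or not $T^\star$ is finite. For the function in \eqref{phi} we obtain $\|\phi\|_{\dot H^{-1}}\leq\kappa T^\star$.

\subsection{H\"older continuity}
Put $G_s=S(-s)\,\xi\cdot F(s)$. By \eqref{disp} and \eqref{Fbound}, $\|G_s\|\lesssim1$ and $\|\nabla G_s\|_6\lesssim s^{-1}$. The Gagliardo--Nirenberg and Morrey inequalities give
\[
\|G_s\|_\infty\lesssim\|G_s\|^{1/4}\|\nabla G_s\|_6^{3/4}\lesssim s^{-3/4},\qquad [G_s]_{C^{0,1/2}}\lesssim s^{-1}.
\]
By interpolation $[G_s]_{C^{0,\beta}}\lesssim s^{-3/4-\beta/2}$. This is integrable on $(0,T^\star)$ if $\beta<1/2$. Hence $\phi\in\cY_1$, and the proof is complete for $m=1$.

\subsection{The cusp condition}
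Let now $m=2$. We do not control the $H^2$ norm up to $T^\star$, but the following bound is enough.

\begin{lem}\label{besov}
There is $t_0\in(0,T^\star)$ such that $\|P_{>\lambda}u(t)\|\lesssim\lambda^{-3/2}$, uniformly in $t\in[t_0,T^\star)$ and $\lambda>0$.
\end{lem}

\begin{proof}
Decompose
\begin{equation}\label{para}
F=\V\,P_{>\lambda/8}u+(P_{>\lambda/8}\V)\,P_{\leq\lambda/8}u+(P_{\leq\lambda/8}\V)\,P_{\leq\lambda/8}u .
\end{equation}
The last term has Fourier support in $|p|\leq\lambda/2$, so $P_{>\lambda}$ annihilates it. Let $I=[t_0,T^\star)$ and $h(\lambda)=\sup_{t\in I}\|P_{>\lambda}u(t)\|$. We use \eqref{strich}, Lemma~\ref{pot}(ii), and Lemma~\ref{pot}(iii) with $q=6/5$. This gives
\[
h(\lambda)\leq\|P_{>\lambda}u(t_0)\|+M_1|I|^{1/2}h(\lambda/8)+M_1\lambda^{-3/2}\|u\|_{L^2(I;L^\infty)},
\]
with $M_1$ independent of $t_0$. Choose $t_0$ so that $8^{3/2}M_1|I|^{1/2}\leq1/2$. Since $u(t_0)\in H^2$ and \eqref{Linf} holds,
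\[
\lambda^{3/2}h(\lambda)\leq M_2+\tfrac12(\lambda/8)^{3/2}h(\lambda/8)
\]
for some $M_2$ and all $\lambda>0$. As $h\leq\sqrt N$, iteration gives $\lambda^{3/2}h(\lambda)\leq2M_2$.
\end{proof}

Fix $x_0\in\R^3$ and set $f_\lambda(x)=\lambda^4f(\lambda(x-x_0))$. We must compute the limit of
\[
\langle f_\lambda,\phi\rangle=i\int_0^{T^\star}J_\lambda(s)\,ds,\qquad J_\lambda(s)=\langle S(s)f_\lambda,\xi\cdot F(s)\rangle .
\]
The last term of \eqref{para} does not contribute to $J_\lambda$. By \eqref{disp} and scaling,
\[
\|S(s)f_\lambda\|_{6,2}\lesssim\lambda^{3/2}s^{-1},\qquad\|S(s)f_\lambda\|_\infty\lesssim\lambda s^{-3/2}.
\]
Lemma~\ref{pot}(ii), and (iii) with $q=1$, then give
\begin{equation}\label{J}
|J_\lambda(s)|\lesssim\lambda^{3/2}s^{-1}\|P_{>\lambda/8}u(s)\|+\lambda^{-1}s^{-3/2}\|u(s)\|_\infty .
\end{equation}
We fix $t_1\in[t_0,T^\star)$ and $\Lambda>1$, and split the time integral into three parts.

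\smallskip
\emph{Late times.} By \eqref{J}, Lemma~\ref{besov} and \eqref{Linf},
\[
\limsup_{\lambda\to\infty}\int_{t_1}^{T^\star}|J_\lambda|\,ds\lesssim T^\star-t_1 ,
\]
with a constant independent of $t_1$.

\smallskip
\emph{Intermediate times.} On $[0,t_1]$ the function $u$ is bounded in $H^2\subset L^\infty$. So \eqref{J} gives
\[
\int_{\Lambda\lambda^{-2}}^{t_1}|J_\lambda|\,ds\leq M(t_1)\big(\lambda^{-1/2}\log\lambda+\Lambda^{-1/2}\big)
\]
for large $\lambda$, where $M(t_1)$ does not depend on $\lambda$ or $\Lambda$.

\smallskip
\emph{Early times.} By rescaling,
\[
\int_0^{\Lambda\lambda^{-2}}J_\lambda\,ds=\int_0^\Lambda\!\!\int\overline{S(\sigma)f(x)}\;\lambda^{-1}(\xi\cdot\V u)\Big(\frac\sigma{\lambda^2},x_0+\frac x\lambda\Big)\,dx\,d\sigma .
\]
The functions $S(\sigma)f$, $0\leq\sigma\leq\Lambda$, form a bounded subset of the Schwartz class. Near $t=0$, $\W$ is bounded by Lemma~\ref{pot}(iv), so it contributes $O(\lambda^{-1})$. Next,
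\[
\lambda^{-1}U(x_0+x/\lambda)=-\sum_j\frac{z_j}{|x-\lambda(R_j-x_0)|},
\]
and the contributions of the nuclei $R_j\neq x_0$ tend to zero. Finally $u$ is bounded and jointly continuous near $t=0$. The early part therefore converges to
\[
-z(x_0)\phi(x_0)\int_0^\Lambda\langle S(\sigma)f,v\rangle\,d\sigma .
\]
Since $\frac12\Delta|x|=v$, we have $\frac d{d\sigma}\langle S(\sigma)f,|x|\rangle=-i\langle S(\sigma)f,v\rangle$. Hence
\[
i\int_0^\Lambda\langle S(\sigma)f,v\rangle\,d\sigma=1-\langle S(\Lambda)f,|x|\rangle .
\]
The last bracket is a multiple of $\int\overline{\hat f(p)}\,e^{i\Lambda|p|^2/2}|p|^{-4}dp$, which tends to $0$ as $\Lambda\to\infty$.

\smallskip
We let $\lambda\to\infty$, then $\Lambda\to\infty$, and then $t_1\to T^\star$. This shows that $\mathfrak c(\phi;x_0)$ exists and equals $-z(x_0)\phi(x_0)$. Thus $\phi\in\cY_2$, and Theorem~\ref{main} is proved.\hfill$\Box$

\section{Loss of rank in finite time}\label{sec:loss}

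We now show that the exceptional set of Corollary~\ref{generic} is not empty.

\begin{thm}[Loss of rank]\label{loss}
Let $K\geq N+2$ be admissible. There is a subset $\mathcal D$ of $\cB_{N,K-1}\cap H^1$, dense for the $H^1$ norm, with the following property. For every $\Psi^\star\in\mathcal D$ there is a datum in $\partial\cF_{N,K}$, with orbitals in $H^2$, such that $T^\star<+\infty$, $\Psi(t)\to\Psi^\star$ in $H^1$, and
\[
(T^\star-t)^2\lesssim\gamma_K(t)\lesssim(T^\star-t)^2\qquad\text{on }[0,T^\star).
\]
\end{thm}

Together with Theorem~\ref{main}(ii), this identifies the energy threshold.

\begin{cor}
The infimum of the energies of the $H^1$ data in $\partial\cF_{N,K}$ with $T^\star<+\infty$ equals $\cI(K-1)$.
\end{cor}

By time reversal, we have to construct a full-rank solution that emanates from a state $\Psi_0$ of rank $K'$. We let the new orbitals point in a direction that reduces the Dirac--Frenkel residual. This is suggested by the choice of optimal unoccupied orbitals in the chemistry literature \cite{Man,MM}. The existence of such a direction is the content of the next lemma, which is proved in the Appendix.

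\begin{lem}\label{nondeg}
There is a set of states $\Psi_0\in\partial\cB_{N,K'}$, dense in $\cB_{N,K'}\cap H^1$, for each of which one can find a space $\cR\supset\cR_{\Psi_0}$ of Schwartz functions, with $\dim\cR\leq K$, and $D\in\bigwedge^N\cR$ such that
\[
\langle D,(1-\cP_{\Psi_0})V\Psi_0\rangle\neq0 .
\]
\end{lem}

\noindent\textbf{Proof of Theorem~\ref{loss}.}
Let $\Psi_0$, $\cR$ and $D$ be as in the lemma. All constants below may depend on them, but not on the parameters $\delta$ and $t$. Put $G_0=-iV\Psi_0$. The Schwartz function $\Psi_0$ vanishes on each set $\{x_i=x_j\}$. So $|\nabla G_0|$ is bounded by $V$ times a rapidly decaying function, and $G_0\in H^1$.

\medskip
\emph{Step 1: approximate initial data.}
Let $Y_0$ be the orthogonal projection of $G_0$ onto $T_{\Psi_0}+\C D$. By the choice of $D$,
\[
\mu:=\|Y_0\|>\mu_0:=\|\cP_{\Psi_0}G_0\| .
\]
Moreover $\langle G_0,Y_0\rangle=\mu^2$ and $\re\langle\Psi_0,Y_0\rangle=\re\langle\Psi_0,G_0\rangle=0$.

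The vector $Y_0$ is a combination of $\cP_{\Psi_0}G_0$, $D$ and $\cP_{\Psi_0}D$. By \eqref{proj} and \eqref{LV}, it can be written $Y_0=Y'+A^{(N)}\Psi_0$, where $Y'\in\bigwedge^N\cR$ and $A=\sum_k|\zeta_k\rangle\langle g_k|$ with Schwartz functions $\zeta_k,g_k$. For small $\delta>0$, let $\Psi^\delta_{\rm in}$ be the normalization of $(1+\delta A)^{\otimes N}(\Psi_0+\delta Y')$. It lies in $\bigwedge^N(1+\delta A)\cR$, hence in $\cB_{N,K}$, and
\begin{equation}\label{data}
\Psi^\delta_{\rm in}=\Psi_0+\delta Y_0+O(\delta^2)\qquad\text{in }H^2 .
\end{equation}
By Lemma~\ref{detect}, every $\Xi\in\cB_{N,K}$ satisfies
\begin{equation}\label{gap}
\re\langle G_0,\Xi-\Psi_0\rangle\leq\mu_0\|\Xi-\Psi_0\|+O\big(\|\Xi-\Psi_0\|^2+\sqrt{\gamma_K(\Xi)}\big).
\end{equation}
Since $\mu>\mu_0$, \eqref{data} and \eqref{gap} show that $\Psi_{\rm in}^\delta$ has rank $K$ for small $\delta$.

\medskip
\emph{Step 2: an almost monotone quantity.}
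Let $\Psi=\Psi^\delta$ be the maximal solution with initial value $\Psi^\delta_{\rm in}$. We consider it for $t\leq\tau$, where $\delta\leq\tau\leq1$ and $\tau$ is chosen below. Put
\[
\theta=t+\delta,\qquad Y=\widetilde\Psi-\Psi_0,\qquad r=\|Y\|,\qquad G=-ie^{it\cH_0}V\Psi .
\]
Note that $r>0$, since $\widetilde\Psi$ and $\Psi_0$ have different ranks. Writing $\cP=\cP_{\widetilde\Psi}$, equation \eqref{DF} becomes $\dot Y=\cP G$. As $G$ is bounded in $L^2$, we get $r\lesssim\theta$. Since $\Psi_0\in H^2$, it follows that $\|\Psi-\Psi_0\|\lesssim\theta$. By conservation of energy and \eqref{data},
\[
\cE(\Psi-\Psi_0)=\cE(\Psi^\delta_{\rm in})-\cE(\Psi_0)-2\re\langle\cH\Psi_0,\Psi-\Psi_0\rangle=O(\theta).
\]
Now use \eqref{coercive} and the fact that $G_0$ lies in the form domain of $\cH_0$. We obtain
\begin{equation}\label{close}
\|\Psi-\Psi_0\|_{H^1}\lesssim\theta^{1/2},\qquad\|G-G_0\|\lesssim\theta^{1/2}.
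\end{equation}

Set $n=Y/r$ and $\ell=\re\langle G_0,n\rangle$. Lemma~\ref{chord}, with $\Xi=\Psi_0$ and $\Theta=\widetilde\Psi$, gives $\cP n=n+O(r)$. In particular $|\ell|\leq\|\cP G_0\|+O(r)$. Therefore
\begin{align*}
\dot r&=\re\langle\cP n,G\rangle=\ell+O(\theta^{1/2}),\\
r\,\dot\ell&=\re\langle G_0,\cP G\rangle-\ell\,\dot r=\|\cP G_0\|^2-\ell^2+O(\theta^{1/2})\geq-O(\theta^{1/2}).
\end{align*}
Initially $r=\mu\delta+O(\delta^2)$ and $\ell=\mu+O(\delta)$. As long as $r\geq\mu\theta/2$, we have $\dot\ell\geq-O(\theta^{-1/2})$. Integrating twice,
\[
\ell\geq\mu-O(\theta^{1/2}),\qquad r\geq\mu\theta-O(\theta^{3/2}).
\]
If $\tau$ is small, independently of $\delta$, the second bound improves on the assumption $r\geq\mu\theta/2$. By continuity both bounds then hold as long as the solution exists and $t\leq\tau$.

We insert them in \eqref{gap} with $\Xi=\widetilde\Psi$, whose density matrix has the same eigenvalues as that of $\Psi$. After decreasing $\tau$, and with Lemma~\ref{detect} for the upper bound, we find
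\begin{equation}\label{twosided}
\theta^2\lesssim\gamma_K(t)\lesssim\theta^2 .
\end{equation}
By Theorem~\ref{local}, $\Psi^\delta$ exists on all of $[0,\tau]$.

\medskip
\emph{Step 3: compactness.}
Let $g\in\cR_{\Psi(t)}$. We use \eqref{close}, the equivalence of norms on the fixed finite-dimensional space $E_{\Psi_0}$, and the bound $\|g\|\lesssim\theta^{-1}\|a(g)\Psi\|$ given by \eqref{twosided}:
\[
\|a(g)\Psi\|_{H^1}\lesssim\|a(g)\Psi_0\|+\theta^{1/2}\|g\|\lesssim\|a(g)\Psi\|+\theta^{1/2}\|g\|\lesssim\theta^{-1/2}\|a(g)\Psi\| .
\]
Hence $\|e_k\|_{H^1}\lesssim\theta^{-1/2}$, and Lemma~\ref{pot}(iv) gives $\|\W u\|_{H^2}\lesssim\theta^{-3/4}\|u\|_{H^2}$. The group $e^{-it\Hb}$ is uniformly bounded on $H^2$, and $\|u(0)\|_{H^2}\lesssim\|\Psi^\delta_{\rm in}\|_{H^2}$. Since $\theta^{-3/4}$ is integrable uniformly in $\delta$, Gronwall's lemma applied to \eqref{lin} bounds $u(\tau)$ in $H^2$, uniformly in $\delta$.

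Let $\eta_R=1-\chi(x/R)$. Since $\V$ is Hermitian,
\[
\Big|\frac d{dt}\int\eta_R|u|^2\,dx\Big|\leq\|\nabla\eta_R\|_\infty\|u\|\,\|\nabla u\|\lesssim\frac1R .
\]
The initial densities $|u(0)|^2$ converge in $L^1$ by \eqref{data}. So the family $u(\tau)$ is tight, and hence relatively compact in $H^1$. By \eqref{twosided}, the orbitals $\Phi^\delta(\tau)$ are combinations of the $u_k(\tau)$ with bounded coefficients. Along a sequence $\delta\to0$, the pair $(C^\delta(\tau),\Phi^\delta(\tau))$ thus converges in $H^1$ to an element of $\partial\cF_{N,K}$ with orbitals in $H^2$.

\medskip
\emph{Step 4: passage to the limit.}
Solve \eqref{work} backwards from this limit at time $\tau$, and let $(t_-,\tau]$ be the maximal interval. By continuous dependence, \eqref{close} and \eqref{twosided} pass to the limit:
\[
\|\Psi(t)-\Psi_0\|_{H^1}\lesssim t^{1/2},\qquad t^2\lesssim\gamma_K(t)\lesssim t^2\qquad\text{for }\max(t_-,0)<t\leq\tau .
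\]
The lower bound on $\gamma_K$ excludes $t_->0$, and the upper bound excludes $t_-<0$. So $t_-=0$. The solution $\big(\overline C(\tau-t),\overline\Phi(\tau-t)\big)$ has $T^\star=\tau$ and converges to $\Psi^\star=\overline{\Psi_0}$. These limits form a dense set by Lemma~\ref{nondeg}.\hfill$\Box$

\begin{rem}
Two different energy-conserving solutions of the Dirac--Frenkel principle start from each $\Psi_0$ of Lemma~\ref{nondeg}. One keeps the rank $K'$ for a short time, and the other has rank $K$ for small $t>0$. The continuation of Corollary~\ref{restart} is therefore a choice among several.
\end{rem}

\section{Open questions}\label{sec:open}

Theorem~\ref{main} gives a necessary condition for the loss of rank, and we do not characterize the data with $T^\star<+\infty$. When $M<K$, every $K$-dimensional space of Schwartz functions meets $\cY_2$ non-trivially. We do not know whether global solutions are then generic for the topology of the Schwartz class. The proofs use low frequencies and dispersion on $\R^3$, and they do not cover bounded domains or finite discretizations. Nothing is claimed here about convergence to the exact dynamics as $K\to\infty$.

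\section*{Appendix -- Proof of Lemma~\ref{nondeg}}

Let $\mathcal G$ be the space of polynomials multiplied by $e^{-|x|^2}$. It is dense in $H^1$. Since $K'$ is admissible, $\det\Gamma$ is a non-zero polynomial in $(C,\overline C)$. Hence the states $\Psi_0=\pi(C,\Phi)\in\partial\cB_{N,K'}$ with $\Phi\in\mathcal G^{K'}$ are dense in $\cB_{N,K'}\cap H^1$. Put $\Delta_0=(1-\cP_{\Psi_0})V\Psi_0$.

It suffices to find $D$ with $\langle D,\Delta_0\rangle\neq0$ that is built on $\cR_{\Psi_0}$ and at most $K-K'$ additional $L^2$ functions. Indeed, these can then be approximated by Schwartz functions.

\subsection*{The case $K'=K-2$}
We show that every such $\Psi_0$ is suitable. The argument is in the spirit of \cite{Fri2}. Since $V$ is a two-body operator, $V\Psi_0$ lies in the closed span of the determinants with all but at most two orbitals in $\cR_{\Psi_0}$. The same is true of $T_{\Psi_0}$, and hence of $\Delta_0$. So we only need $\Delta_0\neq0$.

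Suppose that $\Delta_0=0$. Then $V\Psi_0=\cP_{\Psi_0}V\Psi_0$ is smooth, by \eqref{proj} and \eqref{LV}. Write $x_1=y+w/2$ and $x_2=y-w/2$. Fix pairwise distinct points $y,x_3,\dots,x_N$ such that the analytic function $w\mapsto\Psi_0$ is not identically zero. Near $w=0$, $V-|w|^{-1}$ is smooth, so $\Psi_0/|w|$ extends smoothly. Let $q(w)$ be the lowest non-zero homogeneous term in the Taylor expansion of $\Psi_0$. Then $q(w)/|w|$ is the leading Taylor term of a smooth function, hence a polynomial. This is impossible, because $|w|$ is not a rational function.

\subsection*{The case $K'=K-1$}
Here $N\geq3$ and $K'\geq N+2$. Consider the following property of $\Phi\in(H^1)^{K'}$:
\begin{quote}
(P) the functions $\phi_k$ and $(v*\bar\phi_i\phi_j)\phi_k$, $1\leq i,j,k\leq K'$, are linearly independent.
\end{quote}
It is invariant under invertible linear changes of $\Phi$. It says that a Gram determinant does not vanish. This determinant is continuous on $(H^1)^{K'}$ and polynomial along real lines. So (P) holds on a dense open set, provided that it holds for one $\Phi$.

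To build an example, take finitely many vectors $b^\alpha\in\C^{K'}$ such that the matrices $(\bar b^\alpha_ib^\alpha_j)_{ij}$ span all $K'\times K'$ matrices. Take disjoint closed balls $B_\alpha$ with centres $y_\alpha$. Let $\chi_\alpha$ be smooth, radial about $y_\alpha$, positive inside $B_\alpha$ and zero outside. Put $\Phi=\sum_\alpha\chi_\alpha b^\alpha$. Inside $B_\alpha$, a linear relation with coefficients $d_k$ and $d_{ijk}$ reads
\[
\sum_kd_kb_k^\alpha+\sum_\beta\Big(\sum_{i,j,k}d_{ijk}\,\bar b_i^\beta b_j^\beta b_k^\alpha\Big)\,v*\chi_\beta^2=0 .
\]
For $\beta\neq\alpha$, the function $v*\chi_\beta^2$ is a positive multiple of $|x-y_\beta|^{-1}$ on $B_\alpha$. Taking the Laplacian shows that the coefficient with $\beta=\alpha$ vanishes. By analytic continuation, the functions $1$ and $|x-y_\beta|^{-1}$ are independent on $B_\alpha$, so the other coefficients vanish too. As this holds for all $\alpha$ and $\beta$, all the $d_k$ and $d_{ijk}$ are zero.

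The states $\Psi_0$ as above whose orbitals satisfy (P) are therefore still dense. Take one of them. We claim that some $e\in\bigwedge^{N-1}\cR_{\Psi_0}$ with $e\perp E_{\Psi_0}$ satisfies $L_{V\Psi_0}e\notin\cR_{\Psi_0}$. Suppose not. In \eqref{LV} we have
\[
\rho_{e,e_l}=\sum_{i,j}\langle e,a^*(\phi_i)a(\phi_j)e_l\rangle\,\bar\phi_i\phi_j ,
\]
and the $u_l$ form a basis of $\cR_{\Psi_0}$. By (P), $\langle e,a^*(\phi_i)a(\phi_j)e_l\rangle=0$ for all $i,j,l$ and all such $e$. So $E_{\Psi_0}$ is invariant under all the operators $a^*(\phi_i)a(\phi_j)$. These act irreducibly on $\bigwedge^{N-1}\cR_{\Psi_0}$, whence $K'=\binom{K'}{N-1}$. This is false because $2\leq N-1\leq K'-2$, and the claim follows.

For such an $e$, put $\zeta=(1-\Pi)L_{V\Psi_0}e\neq0$ and $D=a^*(\zeta)e$. Then $D$ involves one additional orbital and is orthogonal to $T_{\Psi_0}$. By \eqref{dual}, $\langle D,\Delta_0\rangle=\langle D,V\Psi_0\rangle=\|\zeta\|^2\neq0$.\hfill$\Box$

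\begin{thebibliography}{99}

\bibitem{AML} C. Bardos, I. Catto, N. J. Mauser and S. Trabelsi, Global-in-time existence of solutions to the multiconfiguration time-dependent Hartree--Fock equations: a sufficient condition, \emph{Appl. Math. Lett.} 22 (2009).

\bibitem{BCMT} C. Bardos, I. Catto, N. J. Mauser and S. Trabelsi, Setting and analysis of the multi-configuration time-dependent Hartree--Fock equations, \emph{Arch. Ration. Mech. Anal.} 198 (2010). Theorem numbers refer to arXiv:0903.3647.

\bibitem{BPSS} J. L. Bona, G. Ponce, J.-C. Saut and C. Sparber, Dispersive blow-up for nonlinear Schr\"odinger equations revisited, \emph{J. Math. Pures Appl.} 102 (2014); arXiv:1309.5023.

\bibitem{BB} M. Bonfanti and I. Burghardt, Tangent space formulation of the multi-configuration time-dependent Hartree equations of motion: the projector-splitting algorithm revisited, arXiv:1802.01058.

\bibitem{CG} J. M. Chadam and R. T. Glassey, Global existence of solutions to the Cauchy problem for time-dependent Hartree equations, \emph{J. Math. Phys.} 16 (1975).

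\bibitem{Fri} G. Friesecke, The multiconfiguration equations for atoms and molecules: charge quantization and existence of solutions, \emph{Arch. Ration. Mech. Anal.} 169 (2003).

\bibitem{Fri2} G. Friesecke, On the infinitude of non-zero eigenvalues of the single-electron density matrix for atoms and molecules, \emph{Proc. R. Soc. Lond. A} 459 (2003).

\bibitem{HT} Y. Hong and M. Taskovi\'c, On dispersive blow-ups for the nonlinear Schr\"odinger equation, arXiv:1601.05371.

\bibitem{Kato} T. Kato, On the eigenfunctions of many-particle systems in quantum mechanics, \emph{Comm. Pure Appl. Math.} 10 (1957).

\bibitem{KN} Y. Kazashi and F. Nobile, Existence of dynamical low rank approximations for random semi-linear evolutionary equations on the maximal interval, arXiv:2002.02356.

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998).

\bibitem{KL} O. Koch and C. Lubich, Regularity of the multi-configuration time-dependent Hartree approximation in quantum molecular dynamics, \emph{ESAIM: M2AN} 41 (2007).

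\bibitem{Lew} M. Lewin, Solutions of the multiconfiguration equations in quantum chemistry, \emph{Arch. Ration. Mech. Anal.} 171 (2004).

\bibitem{Lub} C. Lubich, Time integration in the multiconfiguration time-dependent Hartree method of molecular quantum dynamics, \emph{Appl. Math. Res. Express} (2015).

\bibitem{LO} C. Lubich and I. Oseledets, A projector-splitting integrator for dynamical low-rank approximation, \emph{BIT} 54 (2014); arXiv:1301.1058.

\bibitem{Man} U. Manthe, The multi-configurational time-dependent Hartree approach revisited, \emph{J. Chem. Phys.} 142 (2015).

\bibitem{MT} N. J. Mauser and S. Trabelsi, $L^2$ analysis of the multi-configuration time-dependent Hartree--Fock equations, arXiv:1002.1816.

\bibitem{MM} D. Mendive-Tapia and H.-D. Meyer, Regularizing the MCTDH equations of motion through an optimal choice on-the-fly (i.e., spawning) of unoccupied single-particle functions, \emph{J. Chem. Phys.} 153 (2020).

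\bibitem{ON} R. O'Neil, Convolution operators and $L(p,q)$ spaces, \emph{Duke Math. J.} 30 (1963).

\bibitem{WCCL} K. Wei, J.-F. Cai, T. F. Chan and S. Leung, Guarantees of Riemannian optimization for low rank matrix recovery, \emph{SIAM J. Matrix Anal. Appl.} 37 (2016).

\end{thebibliography}

\end{document}
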